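\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\title{Construction of quotients $G/H$ in difference algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine difference algebraic group is known to have a quotient by each normal closed
subgroup. We construct the quotient $G/H$ for an arbitrary closed subgroup $H$, and prove
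that it is defined by finitely many explicit difference equations on a quasi-projective
scheme. The groups need not be affine or reduced, the base difference field is arbitrary, and
the operators may consist of finitely many commuting endomorphisms together with a
polycyclic-by-finite group of automorphisms. It follows that orbits are locally closed and
finitely presented, and that affine homogeneous spaces and torsors have finitely presented
coordinate rings.
\end{abstract}

\maketitle

\noindent
{\sc Key Words:} difference algebraic group, homogeneous space, difference Hopf algebra,
shift of finite type

\medskip
\noindent
{\sc Mathematics Subject Classification (2020):} 12H10, 14L15, 14M17, 37B51

\section{Introduction}\label{sec:intro}

We fix a monoid
\[ \Sigma=\Gamma\times\N^d, \]
where $\Gamma$ is a polycyclic-by-finite group and $d\ge0$, and we write it
multiplicatively. We also fix a field $k$, of any characteristic, on which $\Sigma$ acts by
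endomorphisms. Algebras are commutative $k$-algebras. An \emph{algebraic group} is a group
scheme of finite type over $k$.

\subsection{The quotient problem}\label{intro1}
If $H$ is a closed subgroup of an algebraic group $G$, then the cosets form a
quasi-projective scheme $G/H$. A \emph{difference algebraic group} is a subgroup of an
algebraic group defined by equations that may involve the operators from $\Sigma$. Such groups
occur as Galois groups of linear differential equations with a discrete parameter \cite{DHW}.

For affine groups and one endomorphism, the quotient by a \emph{normal} subgroup was
constructed by Di~Vizio, Hardouin and Wibmer \cite{DHW}. Wibmer \cite{W1} proved that it is
finitely generated, and in \cite{W2} he developed the isomorphism theorems. Quotients by
non-normal subgroups are left aside in that theory and, as far as we know, have not been
constructed since. We construct them here.

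Two difficulties arise. First, $G/H$ is in general not a scheme equipped with operators
(Example \ref{ex:notscheme}). Secondly, the usual finiteness tools are missing. Hilbert's basis
theorem fails, as the difference ideal generated by all $y\,\sigma^n(y)$, $n\ge1$, shows.
Moreover, images of finitely presented difference varieties need not be finitely presented,
just as sofic shifts need not be of finite type. So realizing $G/H$ as an orbit does not
describe it by finitely many conditions.

\subsection{Difference varieties}\label{intro2}
A \emph{$\Sigma$-algebra} is an algebra $R$ on which $\Sigma$ acts by ring endomorphisms,
compatibly with its action on $k$. Let $Y$ be a quasi-projective scheme, and let ${}^\tau Y$ be
its base change along $\tau:k\to k$. A finite set $E\subset\Sigma$ and a closed subscheme
$Z\subset\prod_{\tau\in E}{}^\tau Y$ define the functor
\begin{equation}\label{eq:variety}
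R\longmapsto\{\,y\in Y(R)\mid (\tau(y))_{\tau\in E}\in Z(R)\,\}
\end{equation}
on $\Sigma$-algebras. We call it a \emph{finitely presented quasi-projective
$\Sigma$-variety}.

\subsection{Solutions and sequences}\label{intro3}
A system of difference equations can also be read as a recurrence for families
$(y_\tau)_{\tau\in\Sigma}$ with values in an algebra that has no operators. These families form
a subshift whose alphabet is a scheme. We work mostly from this viewpoint, since it allows us
to make faithfully flat extensions freely. The solutions over $\Sigma$-algebras are recovered at
the end as equivariant points.

\subsection{Main result and consequences}\label{intro4}
Let $G\supset H$ be difference algebraic groups. For a finite set $F\subset\Sigma$, the tuples
$(\tau(g))_{\tau\in F}$ have as their Zariski closure an algebraic group $G_F$. Likewise we have
$H_F\subset G_F$.

Our main result, Theorem \ref{mainthm}, says that the quotient sheaf $G/H$ has the form
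\eqref{eq:variety} with $Y=G_F/H_F$, for a suitable $F$. The equations state that translates of
a point of $Y$ agree wherever they overlap. If $\Sigma=\N$, and if $G$ and $H$ are defined by
equations of order at most $n\ge1$, one can take $F=\{1,\sigma,\dots,\sigma^n\}$
(Corollary \ref{cor:ordinary}).

The key step is Proposition \ref{prop:glue}, which glues cosets along one operator. It allows
the alphabet to be itself a difference algebraic group for the remaining operators, and can
therefore be iterated.

We deduce that orbits are defined by finitely many equations and inequations
(Proposition \ref{prop:orbit}). We also obtain finite presentation of affine homogeneous spaces
(Corollary \ref{cor:affine}), and a parametrization of all torsors under an affine group by one
finitely presented variety (Corollary \ref{cor:torsor}). Among virtually solvable or linear groups
of operators, the theorem holds for exactly the polycyclic-by-finite ones
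(Proposition \ref{prop:sharp}). Derivations are not considered in this paper.

Sections \ref{sec:shifts} and \ref{sec:groups} contain preliminaries. The results above are
proved in Section \ref{sec:main}, which ends with a comparison with earlier work.

\section{Sheaves and shifts}\label{sec:shifts}

This section fixes the language in which the two viewpoints of Section \ref{intro3} are related.

\subsection{Sheaves}\label{subsec:sheaves}
A \emph{sheaf} is a set-valued functor on algebras that preserves finite products and satisfies
descent along faithfully flat maps. Schemes are sheaves, and limits of sheaves are sheaves.

An assertion about points over $R$ holds \emph{locally} if it holds over some faithfully flat
$R$-algebra. A filtered colimit of faithfully flat $R$-algebras is faithfully flat, so countably many
local choices can be made one after another. A morphism of sheaves that is injective and
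locally surjective is an isomorphism.

\subsection{Shifts}\label{subsec:shifts}
For an algebra $R$ and $\tau\in\Sigma$, let $R_\tau$ be the ring $R$ with structure map
$k\xrightarrow{\tau}k\to R$. Then $(R_\sigma)_\tau=R_{\sigma\tau}$ and
${}^\tau Y(R)=Y(R_\tau)$. The faithfully flat $R_\tau$-algebras are the $R'_\tau$ with $R'$
faithfully flat over $R$. Thus ``locally'' has the same meaning for $R$ and for $R_\tau$.

A \emph{$\Sigma$-sheaf} is a sheaf $X$ with natural maps
\[ \sigma^*:X(R)\to X(R_\sigma),\qquad \sigma\in\Sigma, \]
such that $1^*=\mathrm{id}$ and $(\sigma\tau)^*=\tau^*\sigma^*$.

For a scheme $Y$ and a subset $S\subset\Sigma$, put
\[ Y^S(R)=\prod_{\tau\in S}Y(R_\tau). \]
If $y\in Y^S(R)$ and $\sigma S'\subset S$, we write
\begin{equation}\label{eq:window}
\sigma^*y|_{S'}=(y_{\sigma\tau})_{\tau\in S'}\in Y^{S'}(R_\sigma).
\end{equation}
This makes $Y^\Sigma$ a $\Sigma$-sheaf.

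\subsection{Equivariant points}\label{subsec:points}
If $R$ is a $\Sigma$-algebra, each $\sigma$ is an algebra map $R\to R_\sigma$. For a
$\Sigma$-sheaf $X$ we put
\[ X^\sharp(R)=\{\,x\in X(R)\mid \sigma^*x=\sigma(x)\ \text{for all }\sigma\in\Sigma\,\}. \]
A $\Sigma$-sheaf structure on $\Spec B$ is the same as a $\Sigma$-algebra structure on $B$,
and then $(\Spec B)^\sharp(R)$ is the set of $\Sigma$-algebra maps $B\to R$.

The map $y\mapsto(\tau(y))_\tau$ identifies $Y(R)$ with $(Y^\Sigma)^\sharp(R)$. Suppose that
$X\subset Y^\Sigma$ is given by
\begin{equation}\label{eq:sft}
X(R)=\{\,y\in Y^\Sigma(R)\mid \sigma^*y|_E\in Z(R_\sigma)\ \text{for all }\sigma\in\Sigma\,\},
\end{equation}
where $E$ is finite and $Z\subset Y^E$ is a subscheme. Then $X^\sharp$ is the functor
\eqref{eq:variety}, because for an equivariant point the condition at $\sigma=1$ implies the others.
If $Y$ is of finite type, this functor commutes with filtered colimits.

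\section{Difference algebraic groups}\label{sec:groups}

Here we define the sheaf $G/H$, and prove the chain condition in the generality that we need.

\subsection{Algebraic groups}\label{subsec:classical}
We use the following classical facts; see \cite[Exp.~VI$_{\mathrm A}$]{SGA3},
\cite[III, \S3]{DG} and, for quasi-projectivity, \cite{Br}.
\begin{itemize}
\item[(a)] A homomorphism of algebraic groups is faithfully flat onto its image, which is a closed
subgroup.
\item[(b)] The quotient of an algebraic group by a closed subgroup is a quasi-projective scheme.
The quotient map is an fppf torsor under the subgroup.
\item[(c)] If an algebraic group acts on a separated scheme of finite type, then the quotient by
the stabilizer of a $k$-point maps isomorphically onto a locally closed subscheme, the orbit.
\end{itemize}
These constructions commute with field extensions.

\subsection{Closed subgroups of products}\label{subsec:closed}
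Let $\cG$ be an algebraic group and $S\subset\Sigma$. A \emph{closed subgroup} of $\cG^S$ is an
intersection of inverse images of closed subgroups of finite subproducts. It can be written as
$H=\varprojlim H^E$, where $E$ runs over the finite subsets of $S$, and the $H^E\subset\cG^E$ are
closed subgroups mapped into one another by the projections.

For a finite $F\subset S$, the images in $\cG^F$ of the $H^E$, $E\supset F$, form a downward directed
family of closed subgroups. Let $H_F$ be its smallest member. By (a), the projection
$H_{F'}\to H_F$ is faithfully flat for $F\subset F'$. Clearly $H=\varprojlim H_F$. For any
$S'\subset S$, put
\[ H_{S'}=\varprojlim_{F\subset S'\text{ finite}}H_F\ \subset\ \cG^{S'}. \]

\begin{lemma}\label{lem:lift}
The projection $H\to H_{S'}$ is locally surjective. In particular, $H_{S'}$ depends only on $H$.
\end{lemma}

\begin{proof}
Since $S$ is countable, it suffices to lift $h\in H_{S'}(R)$ locally to $H_{S'\cup\{\tau\}}$,
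for one $\tau\in S\setminus S'$.

For finite $F\subset S'$, let $N_F\subset{}^\tau\cG$ be the kernel of
$H_{F\cup\{\tau\}}\to H_F$. Let $P_F\subset{}^\tau\cG\times\Spec R$ be the fiber of this map over
$h|_F$; it is an $N_F$-torsor. Both $N_F$ and $P_F$ decrease as $F$ grows. There is $F_0$ such that
$N_F=N_{F_0}$ for all $F\supset F_0$. Then $P_F=P_{F_0}$, since these are torsors under the same
group. Any local point of $P_{F_0}$ gives the required lift.
\end{proof}

\begin{definition}
A \emph{$\Sigma$-algebraic group} in $\cG$ is a closed subgroup $G\subset\cG^\Sigma$ that is
stable under all $\sigma^*$.
\end{definition}

Thus $G^\sharp$ is a subgroup functor of $\cG$ defined by difference equations, possibly infinitely
many. As $\cG$ ranges over affine algebraic groups, one obtains exactly the spectra of the
$\Sigma$-Hopf algebras that are finitely generated as $\Sigma$-algebras. Indeed, a finite set of
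generators lies in a finitely generated Hopf subalgebra. For $\Sigma=\N$ these are the groups
of \cite{W1}.

\subsection{The sheaf $G/H$}\label{subsec:sheafquot}
Let $G\supset H$ be $\Sigma$-algebraic groups in $\cG$. For finite $F$ and arbitrary
$S\subset\Sigma$, put
\[ X_F=G_F/H_F,\qquad X_S=\varprojlim_{F\subset S}X_F,\qquad G/H=X=X_\Sigma. \]
If $\sigma S'\subset S$, the map \eqref{eq:window} sends $G_S(R)$ into $G_{S'}(R_\sigma)$, by
Lemma \ref{lem:lift}, and the same holds for $H$. It therefore induces a map
$X_S(R)\to X_{S'}(R_\sigma)$, for which we keep the notation. In particular $X$ is a
$\Sigma$-sheaf.

\begin{lemma}\label{lem:quotient}
\begin{itemize}
\item[(1)] The morphism $G_S\to X_S$ is locally surjective. Two points $g,g'$ have the same image
if and only if $g^{-1}g'$ lies in $H_S$.
\item[(2)] If $R$ is a $\Sigma$-algebra, every $x\in X^\sharp(R)$ lifts to $G^\sharp(R')$ for some
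faithfully flat map $R\to R'$ of $\Sigma$-algebras.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The second assertion is checked on finite subsets of $S$. For the first, let $x\in X_S(R)$, and
let $\mathcal U\to\cG$ be the disjoint union of a finite affine open cover.

For finite $F\subset S$, the fiber $P_F$ of $G_F\to X_F$ over $x|_F$ is closed in
$\cG^F\times\Spec R$ and faithfully flat over $R$. Hence $\mathcal U^F\times_{\cG^F}P_F$ is affine and
faithfully flat over $R$. The limit of these schemes is $\Spec R'$ with $R'$ faithfully flat over $R$,
and it carries a tautological lift of $x$.

(2) Take $S=\Sigma$ above. A point of $\Spec R'$ over an algebra $C$ is a pair $(\varphi,u)$, where
$\varphi:R\to C$ is an algebra map, and $u\in\mathcal U^\Sigma(C)$ maps to a point of $G$ over
$\varphi(x)$. Since $x$ is equivariant, $(\varphi,u)\mapsto(\varphi\circ\sigma,\sigma^*u)$ defines a
$\Sigma$-sheaf structure on $\Spec R'$. The maps to $\Spec R$ and to $G$ respect it.
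\end{proof}

So $X^\sharp$ is the sheaf associated with $R\mapsto G^\sharp(R)/H^\sharp(R)$, for the faithfully
flat maps of $\Sigma$-algebras. The problem is to represent it in finite terms.

\subsection{Removing one operator}\label{subsec:devissage}
Let $k^*$ be the direct limit of copies of $k$ along the endomorphisms from $\N^d$. Then $\Sigma$
acts on the field $k^*$ by automorphisms. The constructions above commute with the extension
$k\subset k^*$, and a morphism of sheaves is an isomorphism if it becomes one over $k^*$. In the proofs
up to and including Theorem \ref{mainthm}, we therefore assume that \emph{$\Sigma$ acts on $k$ by
automorphisms}.

The group $\Gamma$ has a normal subgroup of finite index that admits a subnormal series with infinite
cyclic factors. Hence $\Sigma$ is obtained from the trivial monoid by finitely many steps
$\Sigma'\subset\Sigma$ of the following two types.
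\begin{itemize}
\item[(C)] We have $\Sigma=\bigsqcup_{i\in I}\Sigma'\sigma^i$. Either $I=\N$ and $\sigma$ is central, or
$I=\Z$ and $\Sigma$ is a group in which $\Sigma'$ is normal.
\item[(F)] $\Sigma$ is a group, and $\Sigma'$ is a normal subgroup of finite index.
\end{itemize}
Our inductions run over these steps, for all $\cG$ at once.

If $S=\bigsqcup_{t\in T}\Sigma't$ with $T$ finite, then $\cG^S=(\cG^T)^{\Sigma'}$. Under this
identification $G_S$ and $H_S$ are $\Sigma'$-algebraic groups in $\cG^T$, and their quotient is $X_S$.
In case (C) we put
\[ T_n=\{1,\sigma,\dots,\sigma^n\},\qquad S_n=\Sigma'T_n. \]
We say that $H$ has \emph{order at most $n$} if
\[ H(R)=\{\,h\in\cG^\Sigma(R)\mid(\sigma^i)^*h|_{S_n}\in H_{S_n}(R_{\sigma^i})
\text{ for all }i\in I\,\} \]
for all $R$. It then also has order at most $n+1$.

\subsection{The chain condition}\label{subsec:dcc}
The argument below is the analogue of Hilbert's basis theorem that goes back to Hall \cite{Ha} and
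Kitchens--Schmidt \cite{KS}. For difference algebraic groups it is due to Wibmer \cite{W1}.

\begin{prop}\label{prop:dcc}
The $\Sigma$-algebraic groups in $\cG$ satisfy the descending chain condition. In case
\textup{(C)}, each of them has finite order.
\end{prop}

\begin{proof}
For trivial $\Sigma$, the scheme $\cG$ is Noetherian. In case (F), a $\Sigma$-algebraic group is a
$\Sigma'$-algebraic group in $\cG^T$, for a transversal $T$. So consider case (C).

For $n\ge1$ and $l\in\cG^{\Sigma'}(R_{\sigma^n})$, let $j_n(l)\in\cG^{S_n}(R)$ be the point that is
trivial on $S_{n-1}$ and satisfies $(\sigma^n)^*j_n(l)|_{\Sigma'}=l$. Since $\sigma$ is bijective on $k$,
the condition $j_n(l)\in H_{S_n}(R)$ defines a closed subgroup $L_n(H)\subset\cG^{\Sigma'}$.

If $\tau,\tau'\in\Sigma'$ and $\tau'\sigma^n=\sigma^n\tau$, then $\tau'^*j_n(l)=j_n(\tau^*l)$. Hence
$L_n(H)$ is a $\Sigma'$-algebraic group. Since $\sigma^*j_{n+1}(l)|_{S_n}=j_n(l)$, we have
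$L_{n+1}(H)\subset L_n(H)$. By induction this chain is constant from some index $m$ on.

We claim that $H$ has order at most $m$. Let $n\ge m$, and let $h$ be a point of $\cG^{S_{n+1}}$ such that
$h|_{S_n}$ and $\sigma^*h|_{S_n}$ lie in $H_{S_n}$. Lift $h|_{S_n}$ locally to a point $h'$ of
$H_{S_{n+1}}$. Then $h'^{-1}h=j_{n+1}(l)$ for some $l$. Applying $\sigma^*$ shows that $l$ lies in
$L_n(H)=L_{n+1}(H)$. Thus $h$ lies in $H_{S_{n+1}}$.

It follows that if a point $h$ of $\cG^\Sigma$ has all $(\sigma^i)^*h|_{S_m}$ in $H_{S_m}$, then it has all
$(\sigma^i)^*h|_{S_n}$ in $H_{S_n}$, for every $n\ge m$. Each finite subset of $\Sigma$ is contained in some
$\sigma^iS_n$ with $\sigma^i$ invertible in $\Sigma$. So $h$ lies in $H$, which proves the claim.

Finally, let $H^1\supset H^2\supset\cdots$ be a chain. The groups $L_n(H^r)$ decrease in both indices. By
induction they have a smallest member $L_m(H^{r_0})$. By the claim, every $H^r$ with $r\ge r_0$ has order at
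most $m$, and is thus determined by $(H^r)_{S_m}$. The latter groups stabilize, again by induction.
\end{proof}

\section{The main theorem and its consequences}\label{sec:main}

Let $G\supset H$ be $\Sigma$-algebraic groups in $\cG$, and let $X=G/H$. We keep the notation of
Section \ref{subsec:sheafquot}.

\subsection{Gluing cosets along one operator}\label{subsec:glue}

\begin{prop}\label{prop:glue}
In case \textup{(C)}, suppose that $G$ and $H$ have order at most $n$, where $n\ge1$. Then
$x\mapsto((\sigma^i)^*x|_{S_n})_{i\in I}$ is a bijection from $X(R)$ onto the set of families
$\xi_i\in X_{S_n}(R_{\sigma^i})$, $i\in I$, such that
\begin{equation}\label{eq:path}
\sigma^*\xi_i|_{S_{n-1}}=\xi_{i+1}|_{S_{n-1}}\qquad\text{for all }i\in I.
\end{equation}
\end{prop}

\begin{proof}
Both sides are sheaves, so we may argue locally. If two points $g,g'$ of $G$ give the same family, then all
$(\sigma^i)^*(g^{-1}g')|_{S_n}$ lie in $H_{S_n}$. Hence $g^{-1}g'$ lies in $H$. This proves injectivity.

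Let $(\xi_i)$ satisfy \eqref{eq:path}. We construct lifts $g_i$ of $\xi_i$ to $G_{S_n}$ such that
\begin{equation}\label{eq:pathlift}
\sigma^*g_i|_{S_{n-1}}=g_{i+1}|_{S_{n-1}}.
\end{equation}
Choose $g_0$ arbitrarily. Given $g_i$, choose a lift $g'$ of $\xi_{i+1}$. By \eqref{eq:path}, the point
\[ (g'|_{S_{n-1}})^{-1}\cdot\sigma^*g_i|_{S_{n-1}} \]
lies in $H_{S_{n-1}}$. By Lemma \ref{lem:lift} it is locally the restriction of a point $h$ of $H_{S_n}$.
Then $g_{i+1}=g'h$ lifts $\xi_{i+1}$ and satisfies \eqref{eq:pathlift}.

If $I=\Z$, then $\sigma^*$ is bijective on $H$. So the map $h\mapsto\sigma^*h|_{S_{n-1}}$ from $H_{S_n}$ to
${}^\sigma H_{S_{n-1}}$ is locally surjective as well, and the same procedure gives $g_{-1},g_{-2},\dots$.

Over one faithfully flat extension of $R$, the $g_i$ now glue to a point $g$ of $\cG^\Sigma$ with
$(\sigma^i)^*g|_{S_n}=g_i$. Since $G$ has order at most $n$, this point lies in $G$. Its class maps to
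$(\xi_i)$.
\end{proof}

For one endomorphism this already solves the problem, with a bound on the order.

\begin{corollary}\label{cor:ordinary}
Let $\Sigma=\N$, and suppose that $G$ and $H$ are defined in $\cG$ by difference equations of order at most
$n$, where $n\ge1$. Put $X_i=G_{T_i}/H_{T_i}$. Let $p:X_n\to X_{n-1}$ and $q:X_n\to{}^\sigma X_{n-1}$ be induced
by omitting the last and the first coordinate, respectively. Then
\[ (G/H)^\sharp(R)=\{\,x\in X_n(R)\mid q(x)=\sigma(p(x))\,\}. \]
\end{corollary}

\begin{proof}
The groups $G_{T_n}$ and $H_{T_n}$ satisfy the given equations, so $G$ and $H$ have order at most $n$. Apply
Proposition \ref{prop:glue} and Section \ref{subsec:points}.
\end{proof}

\subsection{The main theorem}\label{subsec:main}
For a finite set $F\subset\Sigma$ and $a,b\in F$, put
\[ F_{a,b}=\{\,c\in\Sigma\mid ac\in F,\ bc\in F\,\}. \]
A point $(x_\tau)$ of $(X_F)^\Sigma$ is called \emph{compatible} if
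\begin{equation}\label{eq:compatible}
a^*x_\tau|_{F_{a,b}}=b^*x_{\tau'}|_{F_{a,b}}
\qquad\text{whenever }a,b\in F\text{ and }\tau a=\tau'b.
\end{equation}
The morphism
\[ \pi_F:X\to(X_F)^\Sigma,\qquad x\mapsto(\tau^*x|_F)_{\tau\in\Sigma} \]
takes its values among the compatible points. We call $F$ \emph{separating} if $\pi_F$ is injective, and
\emph{good} if $\pi_F$ is an isomorphism onto the sheaf of compatible points.

\begin{rem}\label{rem:compatible}
(1) Write $a=(\alpha,m)$ and $b=(\beta,n)$ in $\Gamma\times\N^d$. Let $m\vee n$ be the componentwise maximum,
and put
\[ u_{a,b}=(\alpha^{-1},\,m\vee n-m),\qquad v_{a,b}=(\beta^{-1},\,m\vee n-n). \]
The solutions of $\tau a=\tau'b$ are the pairs $(\rho u_{a,b},\rho v_{a,b})$ with $\rho\in\Sigma$. Hence
\eqref{eq:compatible} consists of the shifts of $|F|^2$ conditions. These conditions are closed, because the
schemes $X_{F_{a,b}}$ are separated.

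(2) If $\Sigma$ is a group, a compatible point is a family of points of the $X_{\tau F}$ that agree on all
intersections $\tau F\cap\tau'F$. So a left translate of a good set is good.
\end{rem}

\begin{theorem}\label{mainthm}
Every finite subset of $\Sigma$ is contained in a good set $F$. For such $F$, let $Y$ be the quasi-projective
scheme $G_F/H_F$. Then, for every $\Sigma$-algebra $R$, the set $(G/H)^\sharp(R)$ consists of the $y\in Y(R)$
that satisfy
\begin{equation}\label{eq:final}
a^*\bigl(u_{a,b}(y)\bigr)|_{F_{a,b}}=b^*\bigl(v_{a,b}(y)\bigr)|_{F_{a,b}},\qquad a,b\in F.
\end{equation}
In particular, the quotient of $G^\sharp$ by $H^\sharp$ is a finitely presented quasi-projective
$\Sigma$-variety. Each of its points lifts to $G^\sharp$ over a faithfully flat, finitely presented extension
of $\Sigma$-algebras.
\end{theorem}

\begin{proof}
Let $F_0\subset\Sigma$ be finite. We find a good $F\supset F_0$ by the induction of
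Section \ref{subsec:devissage}. For trivial $\Sigma$, take $F=\{1\}$.

\emph{Case \textup{(C)}.}
By Proposition \ref{prop:dcc} there is $n\ge1$ such that $G$ and $H$ have order at most $n$. Enlarging $n$,
and using Remark \ref{rem:compatible}~(2) if $I=\Z$, we may assume $F_0\subset S_n$.

By induction, choose a finite $F''\subset\Sigma'$ that is separating for the $\Sigma'$-quotient $X_{S_{n-1}}$.
Then choose $F'\subset\Sigma'$ that is good for $X_{S_n}$, and so large that
\[ \{1\}\cup F''\subset F',\qquad \sigma F''\subset F'\sigma,\qquad F_0\subset F'T_n. \]
Put $F=F'T_n$. It is separating, by the choice of $F'$ and Proposition \ref{prop:glue}.

Let $(x_\tau)$ be a compatible point over $R$. For $a,b\in F'$ we have $F_{a,b}=F'_{a,b}T_n$, where $F'_{a,b}$ is
formed in $\Sigma'$. Hence, for each $i\in I$, the family $(x_{\sigma^i\tau})_{\tau\in\Sigma'}$ is compatible
for $X_{S_n}$ and $F'$. So there is $\xi_i\in X_{S_n}(R_{\sigma^i})$ such that
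\[ \tau^*\xi_i|_F=x_{\sigma^i\tau},\qquad\tau\in\Sigma'. \]

We verify \eqref{eq:path}. Put $W=F''T_{n-1}$. Then $1,\sigma\in F$ and $W\subset F_{\sigma,1}$. Given
$\tau\in\Sigma'$, write $\sigma\tau=\tau'\sigma$ with $\tau'\in\Sigma'$. By \eqref{eq:compatible} for
$(a,b)=(\sigma,1)$,
\[ \tau^*\sigma^*\xi_i|_W=\sigma^*\tau'^*\xi_i|_W=\sigma^*x_{\sigma^i\tau'}|_W
=x_{\sigma^{i+1}\tau}|_W=\tau^*\xi_{i+1}|_W. \]
As $F''$ is separating for $X_{S_{n-1}}$, this gives \eqref{eq:path}. Proposition \ref{prop:glue} now yields
$x\in X(R)$ with $\pi_F(x)=(x_\tau)$.

\emph{Case \textup{(F)}.}
Write $\Sigma=\bigsqcup_{t\in T}\Sigma't$ with $1\in T$, and regard $X$ as a quotient of $\Sigma'$-algebraic
groups in $\cG^T$. By induction there is a finite $W\subset\Sigma$ such that a point $x$ of $X$ is determined
by the $\tau^*x|_W$, $\tau\in\Sigma'$. Choose a good $F'\subset\Sigma'$ containing $1$, such that $F=F'T$
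contains $F_0\cup TW$. Then $F$ is separating.

Let $(x_\tau)$ be a compatible point over $R$, and let $\rho\in\Sigma$. As in the previous case,
$(x_{\rho\tau})_{\tau\in\Sigma'}$ is compatible for $F'$. Since $\rho^*$ is bijective, there is
$\xi_\rho\in X(R)$ with
\[ (\rho\tau)^*\xi_\rho|_F=x_{\rho\tau},\qquad\tau\in\Sigma'. \]
Any $\mu\in\Sigma$ has the form $\rho\tau t$ with $\tau\in\Sigma'$ and $t\in T$, and we have
$W\subset F_{t,1}$. Therefore
\[ \mu^*\xi_\rho|_W=t^*x_{\rho\tau}|_W=x_\mu|_W. \]
The right-hand side does not depend on $\rho$, so all $\xi_\rho$ are equal to one point $x$. Then
$\rho^*x|_F=x_\rho$ for all $\rho$. This completes the induction.

\emph{The remaining assertions.}
The description \eqref{eq:final} follows from Remark \ref{rem:compatible}~(1) and
Section \ref{subsec:points}. It shows that $X^\sharp$ commutes with filtered colimits. Taking $H$ trivial, we see
that $G^\sharp$ does as well.

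Let $x\in X^\sharp(R)$, and let $R'$ be as in the proof of Lemma \ref{lem:quotient}~(2). For a $\Sigma$-algebra
$C$ over $R$, the maps $R'\to C$ correspond to the points of $\mathcal U(C)$ whose image lies in $G^\sharp(C)$
and lifts $x$. This functor of $C$ commutes with filtered colimits. Hence $R'$ is a finitely presented
$\Sigma$-algebra over $R$.
\end{proof}

\subsection{Some consequences}\label{subsec:consequences}
Let $\cG$ act on a separated scheme $Y$ of finite type, and let $y\in Y(k)$. Then $G$ acts on $Y^\Sigma$. The
\emph{orbit} $O\subset Y^\Sigma$ of $y$ consists of the points that are locally $G$-translates of
$\mathbf y=(\tau(y))_\tau$. For finite $E$, let $O_E\subset Y^E$ be the $G_E$-orbit of $\mathbf y|_E$. It is
a locally closed subscheme.

\begin{prop}\label{prop:orbit}
There is a finite $E\subset\Sigma$ such that $O$ is given by \eqref{eq:sft} with $Z=O_E$. Thus
\[ O^\sharp(R)=\{\,z\in Y(R)\mid(\tau(z))_{\tau\in E}\in O_E(R)\,\}. \]
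\end{prop}

\begin{proof}
Let $\mathcal S\subset\cG$ be the stabilizer of $y$, and put $H=G\cap\mathcal S^\Sigma$. By
Lemma \ref{lem:quotient}, $X=G/H$ maps isomorphically onto $O$. Choose a good $F$ containing $1$.

We have $H=\varprojlim_E(G_E\cap\mathcal S^E)$. By Section \ref{subsec:closed}, there is a finite
$E_1\supset F$ such that $G_{E_1}\cap\mathcal S^{E_1}$ projects onto $H_F$. The projection then induces a morphism
$\varphi:O_{E_1}\to X_F$. Let $D$ consist of $1$ and all $u_{a,b}$, $v_{a,b}$ with $a,b\in F$, and put $E=DE_1$.

Every point of $O$ satisfies \eqref{eq:sft} with $Z=O_E$. Conversely, let $z\in Y^\Sigma(R)$ satisfy it, and put
$x_\tau=\varphi(\tau^*z|_{E_1})$. For $\rho\in\Sigma$, we can locally write $\rho^*z|_E=(g\mathbf y)|_E$ with $g$ a
point of $G$. Then $x_{\rho\tau}$ is the class of $\tau^*g|_F$ for every $\tau\in D$. By
Remark \ref{rem:compatible}~(1), the family $(x_\tau)$ is therefore compatible, and so it comes from $X(R)$.

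The composite $O_{E_1}\to X_F\to Y$ is the projection to the coordinate $1\in\Sigma$. Hence the point of $X(R)$ just
obtained maps to $z$.
\end{proof}

\begin{rem}
This covers every action of an affine $G$ on the spectrum of a finitely generated $\Sigma$-algebra. Indeed, a finite
set of generators lies in a finite-dimensional $G$-submodule. One takes its dual as $Y$, and replaces $\cG$ by
$\cG\times\GL(Y)$.
\end{rem}

\begin{corollary}\label{cor:affine}
Suppose that $\cG$ is affine.
\begin{itemize}
\item[(1)] $G/H$ is the orbit of a $k$-point of $\mathbb P(V)$, for some finite-dimensional representation $V$
of $G$.
\item[(2)] If $G/H$ is an affine scheme, then $k[G]^H$ is a finitely presented $\Sigma$-algebra.
\item[(3)] Every $\Sigma$-stable Hopf subalgebra of $k[G]$ is a finitely presented $\Sigma$-algebra.
\end{itemize}
\end{corollary}

\begin{proof}
(1) Let $F$ be good. By Chevalley's theorem, $H_F$ is the stabilizer of a line in a representation $V$ of $G_F$.
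Since $F$ is separating, $H$ is the stabilizer of the corresponding point of $\mathbb P(V)^\Sigma$.

(2) By Lemma \ref{lem:quotient}, the coordinate ring of $G/H$ is $k[G]^H$. This $\Sigma$-algebra represents
$(G/H)^\sharp$, which commutes with filtered colimits.

(3) A Hopf subalgebra is the coordinate ring of a faithfully flat quotient $G/H$ with $H$ normal \cite{T}. If it is
$\Sigma$-stable, so is $H$. Now apply Part 2.
\end{proof}

For affine $H$, an \emph{$H$-torsor} is a non-empty affine scheme $P$ with a $\Sigma$-sheaf structure and a compatible
right $H$-action, such that $P\times H\to P\times P$ is an isomorphism; compare \cite{BW}.

\begin{corollary}\label{cor:torsor}
Let $H$ be a $\Sigma$-algebraic group in $\GL_n$, and let $X=\GL_n^\Sigma/H$. Taking fibers of
$\GL_n^\Sigma\to X$ gives a bijection from $\GL_n(k)\backslash X^\sharp(k)$ onto the set of isomorphism classes
of $H$-torsors. Every $H$-torsor has a finitely presented coordinate $\Sigma$-algebra.
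\end{corollary}

\begin{proof}
The fibers are torsors by Lemma \ref{lem:quotient}. They are finitely presented, since their functors of
equivariant points commute with filtered colimits.

Let $P$ be a torsor. By Hilbert's Theorem 90, the $\GL_n$-torsor induced along $h\mapsto h_1$ is trivial. So there
is a morphism of schemes $u:P\to\GL_n$ with $u(ph)=u(p)h_1$, unique up to left multiplication by $\GL_n(k)$.

Such morphisms correspond, via $p\mapsto(u(\tau^*p))_\tau$, to the $H$-equivariant morphisms
$P\to\GL_n^\Sigma$ of $\Sigma$-sheaves. Each of the latter descends to a point of $X^\sharp(k)$, and identifies $P$
with the fiber over that point.
\end{proof}

Taking $k=\mathbb C$ with trivial action, and $\cG$ finite, we obtain from Theorem \ref{mainthm} the following
statement in symbolic dynamics.

\begin{corollary}\label{cor:sft}
Let $Q$ be a finite group, and let $H\subset G\subset Q^\Gamma$ be closed shift-invariant subgroups. Then the coset
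space $G/H$ is topologically conjugate to a $\Gamma$-shift of finite type.
\end{corollary}

\subsection{Examples, and the hypothesis on the operators}\label{subsec:examples}
In the three examples, $\Sigma=\N$. Let $B\subset\SL_2$ be the upper triangular subgroup, and let
$u:\mathbb G_a\to B$ be the standard isomorphism onto its unipotent radical.

\begin{example}\label{ex:notscheme}
For $G=\SL_2^\Sigma$ and $H=B^\Sigma$ we have $X=(\mathbb P^1)^\Sigma$, which is not a scheme. Otherwise the base
point would have an affine open neighborhood $U$. Its inverse image in $G$ would contain the kernel of
$G\to G_{T_n}$ for some $n$. Then $U$ would contain a copy of $\mathbb P^1$, which is impossible.
\end{example}

\begin{example}
Let $G=\SL_2^\Sigma$, and let $H\subset B^\Sigma$ be defined by $\sigma(t)=t^2$, where $t$ is the first diagonal
entry. Corollary \ref{cor:ordinary} applies with $n=1$. Here $X_0=\mathbb P^1$, and $X_1$ parametrizes pairs of
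lines $\ell_0,\ell_1$ together with an isomorphism $\ell_0^{\otimes2}\simeq\ell_1$. So a point of
$(G/H)^\sharp(R)$ is a rank one direct summand $\ell\subset R^2$ together with an isomorphism
$\ell^{\otimes2}\simeq R\otimes_{\sigma,R}\ell$.
\end{example}

\begin{example}
Let $G=(\SL_2\times\mathbb G_a)^\Sigma$, and let $H$ consist of the sequences $(u(a_{i+1}),a_i)_{i\ge0}$. The map
\[ (g_i,b_i)_i\longmapsto(g_i\,u(-b_{i+1}))_i \]
identifies $G/H$ with the affine scheme $\SL_2^\Sigma$. On the other hand,
$X_{T_n}\simeq\SL_2^{\,n}\times(\mathbb A^2\setminus\{0\})$ is never affine. Thus the hypothesis of
Corollary \ref{cor:affine}~(2) can hold although none of the classical quotients $X_{T_n}$ is affine.
\end{example}

The definition of a separating set makes sense for any countable group of operators.

\begin{prop}\label{prop:sharp}
Let a countable group $\Lambda$ act trivially on $k$. Suppose that $\mathbb G_a^\Lambda/H$ has a finite separating
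set for every $\Lambda$-algebraic group $H$ in $\mathbb G_a$. Then the group algebra $k\Lambda$ is left Noetherian.
If moreover $\Lambda$ is virtually solvable or linear, then it is polycyclic-by-finite.
\end{prop}

\begin{proof}
The linear forms on $\mathbb G_a^\Lambda$ constitute the left module $k\Lambda$. A left ideal $J$ defines a
$\Lambda$-algebraic group $H$, and $H_F$ is defined by $J\cap kF$. If $F$ is separating, the translates of
$J\cap kF$ define $H$, and hence span $J$. So $J$ is finitely generated.

It follows that $\Lambda$ satisfies the ascending chain condition on subgroups. A solvable group with this property
is polycyclic. A linear group with this property is virtually solvable, by the Tits alternative \cite{Ti}.
\end{proof}

\subsection{Relation to earlier work}\label{subsec:earlier}
For trivial $H$, Theorem \ref{mainthm} says that $G$ is defined by finitely many equations. This, and the chain
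condition, were known in several cases. Kitchens \cite{K} and Kitchens--Schmidt \cite{KS} treated compact
alphabets; see also \cite{S}. Wibmer \cite{W1} treated affine groups with one endomorphism, and proved in that case
the finite generation in Corollary \ref{cor:affine}~(3). McGrath \cite{M} treated affine groups with commuting
endomorphisms. Phung \cite{P} treated group shifts over polycyclic-by-finite groups whose alphabet is the group of
points of an algebraic group over an algebraically closed field. Proposition \ref{prop:dcc} is a common extension of
these results, obtained by their method.

For normal $H$ the quotient is again a group, so that the results just cited apply to it. For non-normal $H$ the
quotient has no group structure, and in general no coordinate ring. This is the case supplied by
Proposition \ref{prop:glue} and Theorem \ref{mainthm}.

For one automorphism, elimination of imaginaries \cite{CH} realizes the coset space $G^\sharp(K)/H^\sharp(K)$ as a
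definable set when $K$ is an existentially closed difference field. That description concerns field-valued points,
and may involve quantifiers. Theorem \ref{mainthm} gives equations for the quotient sheaf that are valid over all
$\Sigma$-algebras.

\end{document}
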